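\documentclass[onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\Cr}{\mathscr{C}}
\newcommand{\Mr}{\mathscr{M}}
\newcommand{\Rr}{\mathscr{R}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathsf{P}}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{Capacity Theorems for Broadcast Channels with Partially Ordered Deterministic State Components}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the broadcast channel in which each of two receivers observes one of $k$ functions of the input, selected by a random state that the sender does not know. Kim and El Gamal proved that Marton coding is optimal for $k=2$. We find the capacity region, with or without a common message, for every $k$ and all state distributions when two of the functions are arbitrary and the others form a chain of successive refinements of both. Marton coding is again optimal. We then prove that this condition is the weakest possible in terms of the refinement order: every other partial order is respected by a channel whose capacity region is strictly larger than Marton's inner bound. In particular, Marton coding can fail for $k=3$, even on a deterministic broadcast channel whose outputs are erased at random.
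\end{abstract}

\section{Introduction}
Let $f_1,\ldots,f_k$, $k\ge2$, be functions on a finite input alphabet $\Xc$. Consider the two-receiver broadcast channel with outputs
\begin{equation}\label{model}
Y_1=f_{S_1}(X),\qquad Y_2=f_{S_2}(X).
\end{equation}
The state $S=(S_1,S_2)\in[1:k]^2$ is i.i.d.\ over time and independent of the input, with $\Prob\{S_1=s\}=p_s$ and $\Prob\{S_2=s\}=q_s$. It is revealed to the receivers but not to the sender. We call $f_1,\ldots,f_k$ the \emph{components}. The sender has a common message of rate $R_0$ and private messages of rates $R_1$ and $R_2$. The capacity region $\Cr$ is that of the memoryless broadcast channel with outputs $(Y_1,S)$ and $(Y_2,S)$, as defined in~\cite{EGK}. Logarithms are natural, and auxiliary random variables are finite and, together with $X$, independent of $S$.

We use two standard bounds. \emph{Marton's inner bound} $\Mr\subseteq\Cr$~\cite{Marton,GP} is the closure of the set of nonnegative triples such that
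\begin{equation}\label{marton}
\begin{split}
R_0&\le m(W):=\min\{I(W;Y_1|S),I(W;Y_2|S)\},\\
R_0+R_j&\le I(W,U_j;Y_j|S),\qquad j=1,2,\\
R_0+R_1+R_2&\le m(W)+I(U_1;Y_1|W,S)+I(U_2;Y_2|W,S)-I(U_1;U_2|W)
\end{split}
\end{equation}
for some $p(w,u_1,u_2,x)$. It is convex, since time sharing can be absorbed into $W$. The \emph{UVW outer bound}~\cite{Nair} says that for every triple in $\Cr$ there is a pmf $p(w,u_1,u_2,x)$ such that
\begin{equation}\label{uvw}
\begin{split}
R_0&\le m(W),\\
R_0+R_j&\le m(W)+I(U_j;Y_j|W,S),\\
R_0+R_1+R_2&\le m(W)+I(U_j;Y_j|W,S)+I(X;Y_{3-j}|U_j,W,S),\qquad j=1,2.
\end{split}
\end{equation}

Kim and El Gamal~\cite[Theorems 1 and 2]{KEG} showed that $\Cr=\Mr$ when $k=2$. For more components, Tse and Yates~\cite{TY} found the private message capacity region of the layered erasure channel, whose components are the prefixes of a bit string. The semideterministic result of~\cite{Marton,GP} covers the case in which $S_1$ or $S_2$ is constant. Gohari and Nair~\cite{GN} showed that the classical outer bound is loose for the Blackwell channel with erasures, which has three components. This leaves open whether Marton coding remains optimal for all channels of the form~\eqref{model}.

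For general broadcast channels, Huang, Liu, and Liu~\cite{HLL} recently showed that Marton coding can be suboptimal. Their example is built on a noisy ternary channel and is certified numerically, so it does not decide the question for deterministic components. Salek and Smith~\cite{SS} gave a general characterization of $\Cr$ whose auxiliary alphabets have no cardinality bound. It does not identify the channels for which $\Cr=\Mr$.

In this paper we determine exactly how far the theorem of Kim and El Gamal extends in terms of the refinement order among the components. Write $f_s\preceq f_t$ if $f_s$ is a function of $f_t$.

\begin{definition}
The components are \emph{forked} if they can be numbered so that
\begin{equation}\label{fork}
f_1\preceq f_3,\qquad f_2\preceq f_3,\qquad f_3\preceq f_4\preceq\cdots\preceq f_k.
\end{equation}
No relation between $f_1$ and $f_2$ is required. In particular, any two components are forked.
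\end{definition}

In Section~\ref{sec:fork} we find the capacity region for forked components and show that it equals $\Mr$. This contains the results of~\cite{KEG} for deterministic components and of~\cite{TY} for the layered erasure channel. In Section~\ref{sec:erasure} we prove that $\Cr\ne\Mr$ for a channel with two components and a third, constant one. The proof uses no numerical computation. In Section~\ref{sec:order} we combine the two results: a partial order on the components guarantees $\Cr=\Mr$ if and only if it implies~\eqref{fork} for some numbering.

\section{Forked channel state components}\label{sec:fork}
Assume~\eqref{fork}, and write $f_s$ also for the random variable $f_s(X)$. For an auxiliary random variable $U$, define the \emph{layers}
\begin{gather*}
\Delta_0(U)=I(f_1;f_2|U),\qquad \Delta_1(U)=H(f_1|f_2,U),\qquad \Delta_2(U)=H(f_2|f_1,U),\\
\Delta_\ell(U)=H(f_\ell|f_1,\ldots,f_{\ell-1},U),\qquad \ell\in[3:k],
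\end{gather*}
and let $\Delta_\ell$ be the same quantities with $U$ constant. Note that $0\le\Delta_\ell(U)\le\Delta_\ell$ for $\ell\ge1$. Define the weights
\[
P_0=1,\qquad P_1=1-p_2,\qquad P_2=1-p_1,\qquad P_\ell=\sum_{s\ge\ell}p_s\quad(\ell\ge3),
\]
and define $Q_\ell$ from $(q_s)$ in the same way. We have $H(f_s|U)=\Delta_0(U)+\Delta_s(U)$ for $s=1,2$, and $H(f_s|U)=\sum_{\ell\le s}\Delta_\ell(U)$ for $s\ge3$. Averaging over the state gives
\begin{equation}\label{layers}
I(X;Y_1|U,S)=\sum_{\ell=0}^kP_\ell\Delta_\ell(U),\qquad
I(U;Y_1|S)=\sum_{\ell=0}^kP_\ell\big(\Delta_\ell-\Delta_\ell(U)\big),
\end{equation}
and likewise for $Y_2$ with $Q_\ell$ in place of $P_\ell$.

After exchanging $f_1$ with $f_2$, or exchanging the receivers, one of the two cases below applies. In each case we define a set $\Rr(p(x))$ of nonnegative rate pairs.

\emph{Case 1: $p_1\ge q_1$ and $p_2\le q_2$.} The set $\Rr(p(x))$ consists of the pairs such that
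\begin{equation}\label{case1}
R_1\le\sum_{\ell\in J}P_\ell\Delta_\ell,\qquad R_2\le\sum_{\ell\in[0:k]\setminus J}Q_\ell\Delta_\ell
\end{equation}
for some $J\subseteq[0:k]$.

\emph{Case 2: $p_1\le q_1$ and $p_2\le q_2$.} The set $\Rr(p(x))$ consists of the pairs such that
\begin{equation}\label{case2}
\begin{split}
R_1&\le\sum_{\ell=0}^2P_\ell\Delta_\ell(V)+\sum_{\ell\in J}P_\ell\Delta_\ell,\\
R_2&\le\sum_{\ell=0}^2Q_\ell\big(\Delta_\ell-\Delta_\ell(V)\big)+\sum_{\ell\in[3:k]\setminus J}Q_\ell\Delta_\ell
\end{split}
\end{equation}
for some $J\subseteq[3:k]$ and some $p(v|f_1,f_2)$.

\begin{theorem}[private messages]\label{thm:private}
If the components are forked, then for all state pmfs the private message capacity region is the closed convex hull of $\bigcup_{p(x)}\Rr(p(x))$. It is achieved by Marton coding.
\end{theorem}

\begin{proof}
Fix $p(x)$ and $\lambda_1,\lambda_2\ge0$. Let $\Phi(p(x))$ be the supremum of $\lambda_1R_1+\lambda_2R_2$ over $\Rr(p(x))$. We prove two claims.
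\begin{itemize}
\item[(A)] The supremum is unchanged if we keep only the pairs for which $(0,R_1,R_2)$ satisfies~\eqref{marton} for some auxiliaries with input pmf $p(x)$.
\item[(B)] If $\lambda_j\ge\lambda_{3-j}$, then for every $p(u|x)$,
\[
\lambda_jI(U;Y_j|S)+\lambda_{3-j}I(X;Y_{3-j}|U,S)\le\Phi(p(x)).
\]
\end{itemize}
These claims imply the theorem. Indeed, by~\eqref{uvw} with $U=(W,U_j)$, every achievable pair has $\lambda_1R_1+\lambda_2R_2$ at most the left side of (B) for some $p(u,x)$. Hence the private message capacity region, the $R_0=0$ section of $\Mr$, and the region in the theorem all have support function $\sup_{p(x)}\Phi(p(x))$ in each nonnegative direction. All three sets are closed, convex, and closed under decreasing a rate, so they are equal.

\emph{Achievability: proof of (A).} We use the functional representation lemma~\cite[Appendix B]{EGK} in the following explicit form. Let $T=(f_1,f_2)$ and draw $(V,T)$, with $V$ constant in Case 1. For each $\ell\ge3$, draw a random table $F_\ell$ whose entry at $(f_1,\ldots,f_{\ell-1})$ has pmf $p(f_\ell|f_1,\ldots,f_{\ell-1})$. The tables are independent of each other and of $(V,T)$. Set $f_\ell=F_\ell(f_1,\ldots,f_{\ell-1})$ recursively, and then draw $X$ from $p(x|f_1,\ldots,f_k)$. This gives $X\sim p(x)$.

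For $E\subseteq[3:k]$ write $F_E=(F_\ell:\ell\in E)$ and $E^c=[3:k]\setminus E$. If $G$ is a function of $(V,T)$, then
\begin{equation}\label{tables}
\Delta_\ell(G,F_E)=\begin{cases}\Delta_\ell(G)&\text{if }\ell\le2,\\0&\text{if }\ell\in E,\\\Delta_\ell&\text{if }\ell\in E^c.\end{cases}
\end{equation}
The first line holds because $F_E$ is independent of $(V,T)$. The second holds by construction. The third holds because $F_\ell$ is then independent of $(G,F_E,f_1,\ldots,f_{\ell-1})$.

In Case 1 we have $P_0=Q_0$, $P_1\ge Q_1$, and $P_2\le Q_2$. If $\lambda_1\ge\lambda_2$, it is therefore optimal in~\eqref{case1} to have $0,1\in J$. If $\lambda_2\ge\lambda_1$, it is optimal to have $0,2\notin J$. So we may assume that $J\cap[0:2]$ is one of $\{0,1,2\}$, $\{0,1\}$, $\{1\}$, and $\emptyset$. Put $E=J\cap[3:k]$, take $W$ constant, and let
\[
U_1=(G_1,F_E),\qquad U_2=(G_2,F_{E^c}).
\]
Then $I(U_1;U_2)=I(G_1;G_2)$. By~\eqref{layers} and~\eqref{tables}, the choices $(G_1,G_2)=(T,\emptyset)$ and $(\emptyset,T)$ give the first and last of the four possibilities. The choice $(G_1,G_2)=(f_1,f_2)$ gives
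\begin{align*}
I(U_1;Y_1|S)&=\Delta_0+P_1\Delta_1+\sum_{\ell\in E}P_\ell\Delta_\ell,\\
I(U_2;Y_2|S)&=\Delta_0+Q_2\Delta_2+\sum_{\ell\in E^c}Q_\ell\Delta_\ell,
\end{align*}
and $I(U_1;U_2)=\Delta_0$. The two corner points of~\eqref{marton} are the other two possibilities.

In Case 2 take $W=V$, $U_1=(T,F_J)$, and $U_2=F_{J^c}$. Then $I(U_1;U_2|W)=0$. Since $P_0=Q_0$, $P_1\ge Q_1$, and $P_2\ge Q_2$, equations~\eqref{layers} and~\eqref{tables} give $m(W)=I(W;Y_2|S)$. Thus the pair
\[
\big(I(U_1;Y_1|W,S),\ I(W,U_2;Y_2|S)\big)
\]
satisfies~\eqref{marton} with $R_0=0$. By the same equations, its coordinates are the right sides of~\eqref{case2}.

\emph{Converse: proof of (B).} Suppose that $\lambda_1\ge\lambda_2$. By~\eqref{layers}, the left side of (B) is
\[
\sum_{\ell=0}^k\Big[\lambda_1P_\ell\big(\Delta_\ell-\Delta_\ell(U)\big)+\lambda_2Q_\ell\Delta_\ell(U)\Big].
\]
For $\ell\ge1$, the $\ell$th term is at most $\max\{\lambda_1P_\ell,\lambda_2Q_\ell\}\Delta_\ell$ because $0\le\Delta_\ell(U)\le\Delta_\ell$. The same bound holds for $\ell=0$, where the term equals $\lambda_1\Delta_0-(\lambda_1-\lambda_2)\Delta_0(U)$. Hence the left side of (B) is at most
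\begin{equation}\label{support}
\sum_{\ell=0}^k\max\{\lambda_1P_\ell,\lambda_2Q_\ell\}\,\Delta_\ell.
\end{equation}
By symmetry, this bound also holds when $\lambda_2\ge\lambda_1$.

In Case 1, the sum~\eqref{support} equals $\Phi(p(x))$. In Case 2 with $\lambda_1\ge\lambda_2$, it is attained in~\eqref{case2} with $V$ constant. It remains to treat Case 2 with $\lambda_2\ge\lambda_1$. Here we bound only the terms with $\ell\ge3$, and find that the left side of (B) is at most
\[
\sum_{\ell=0}^2\Big[\lambda_2Q_\ell\big(\Delta_\ell-\Delta_\ell(U)\big)+\lambda_1P_\ell\Delta_\ell(U)\Big]
+\sum_{\ell=3}^k\max\{\lambda_1P_\ell,\lambda_2Q_\ell\}\,\Delta_\ell.
\]
The first sum depends only on the pmf of $(U,f_1,f_2)$. So this value is attained in~\eqref{case2} by giving $V$ the conditional pmf of $U$ given $(f_1,f_2)$.
\end{proof}

For $k=2$, Case 1 always applies after renumbering, and we recover~\cite[Theorem 1]{KEG}. The choice $(G_1,G_2)=(f_1,f_2)$ and the comparison of supporting hyperplanes come from that paper. The following examples have more components.

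\begin{example}[A chain]
Any chain of components falls under Case 1 after we add two constant components of probability zero. The capacity region is then given by~\eqref{case1} with $\Delta_0=\Delta_1=\Delta_2=0$. If the components are the prefixes of a bit string, a uniform input maximizes every layer, and we obtain the region of Tse and Yates~\cite{TY}.
\end{example}

\begin{example}[Blackwell channel with a noiseless state]
Let $\Xc=\{0,1,2\}$, $f_1(x)=\mathbf 1\{x=1\}$, $f_2(x)=\mathbf 1\{x=2\}$, and $f_3(x)=x$. Put $\alpha_j=\Prob\{X=j\}$ and $\bar\alpha_j=1-\alpha_j$, and let $H_{\mathrm b}$ be the binary entropy function. Then
\[
\Delta_1=\bar\alpha_2H_{\mathrm b}(\alpha_1/\bar\alpha_2),\qquad
\Delta_2=\bar\alpha_1H_{\mathrm b}(\alpha_2/\bar\alpha_1),\qquad
\Delta_0=H_{\mathrm b}(\alpha_1)-\Delta_1,\qquad\Delta_3=0.
\]
In Case 1, the largest achievable value of $\lambda_1R_1+\lambda_2R_2$ is the maximum of~\eqref{support} over $(\alpha_1,\alpha_2)$.
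\end{example}

Because (A) and (B) hold for each input pmf separately, they also settle the problem with a common message.

\begin{theorem}[common and private messages]\label{thm:common}
If the components are forked, then $\Cr=\Mr$ for all state pmfs. This region is the closed convex hull of the nonnegative triples such that
\begin{equation}\label{common}
R_0\le m_0,\qquad R_j\le m_j+\sum_wp(w)\,r_j(w),\quad j=1,2,
\end{equation}
for some $p(w,x)$, some $m_0,m_1,m_2\ge0$ with sum $m(W)$, and some pairs $(r_1(w),r_2(w))\in\Rr(p(x|w))$.
\end{theorem}

The proof is given in Appendix~\ref{app:common}.

\section{Two channel state components with erasures}\label{sec:erasure}
We now let the third component be constant. The input is a pair $X=(A,B)$ from a set $\Xc\subseteq\Ac\times\Bc$. Receiver 1 observes $A$ with probability $p$ and an erasure otherwise. Receiver 2 observes $B$ with probability $q$ and an erasure otherwise. This is~\eqref{model} with $f_1=A$, $f_2=B$, $f_3$ constant, and state pmfs $(p,0,1-p)$ and $(0,q,1-q)$. In our construction every element of $\Bc$ occurs in some input, so the point-to-point capacity to receiver 2 is $C_2=q\log|\Bc|$.

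\begin{theorem}\label{thm:erasure}
For every $p\in(0,1)$ and every sufficiently small $q>0$, there is a finite set $\Xc\subseteq\Ac\times\Bc$ for which a triple of the form $(0,R_1,C_2)$ is achievable but does not belong to $\Mr$.
\end{theorem}

For $p=1$ the channel is semideterministic and Marton coding is optimal~\cite{Marton,GP}. Theorem~\ref{thm:erasure} shows that this guarantee is lost at every erasure probability strictly between zero and one.

As in~\cite{GGNY,HLL}, we compare Marton's bound for one use of the channel with the same bound for two uses. The set $\Xc$ will exclude a small pseudorandom fraction of the pairs, and avoiding these pairs by binning costs rate in every use. Over two uses we can make the two constraints coincide, so that the cost is paid only once.

\subsection{The channel}
Let $\gamma\in(0,1/3)$ and let $K$ be a prime with $K^{-p}\le\gamma$. Put
\[
\eps=1/K\le\gamma,\qquad\iota=-\log(1-\eps),\qquad\beta=(1-\gamma)^3\eps.
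\]
As $\gamma\to0$ we have $\beta/\iota\to1$. Since $p<1$, we can fix $\gamma$ and $K$ such that
\begin{equation}\label{margin}
\beta>p\iota\qquad\text{and}\qquad2\beta-\iota>\frac{p\beta}{(1-\gamma)^2}.
\end{equation}
From now on $q\to0$, and implied constants depend only on $p$, $\gamma$, and $K$. Set
\[
N=\lceil\exp(q^{-1/3})\rceil,\qquad r=\Big\lfloor\frac{\beta}{q\log K}\Big\rfloor,\qquad
\Ac=\Z_N\times\F_K,\qquad\Bc=\Z_N\times\F_K^r.
\]
Let $h=\log|\Ac|$. Then $h\to\infty$, and
\begin{equation}\label{scales}
q=\Theta(h^{-3}),\qquad r=\Theta(h^3),\qquad C_2=\beta+O(h^{-2}).
\end{equation}

Given nonzero vectors $g_i\in\F_K^r$, $i\in\Z_N$, say that $a=(i,y)\in\Ac$ and $b=(\sigma,c)\in\Bc$ \emph{clash} if
\[
y=\langle c,g_{i+\sigma}\rangle.
\]
Let $\Xc$ be the set of pairs that do not clash. Each $b$ is compatible with exactly $(1-\eps)|\Ac|=e^{h-\iota}$ values of $a$. We choose the vectors by the following lemma, in which
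\[
t=\Big\lceil\frac{4r\log K}{\gamma^2\eps}\Big\rceil=O(h^3),\qquad
d=\Big\lceil\frac{5h}{\gamma^2\eps}\Big\rceil,\qquad L=NK^d=e^{\Theta(h)}.
\]

\begin{lemma}\label{lem:vectors}
For all small $q$ there are nonzero vectors $g_i$ with the following property. If $\Tc\subseteq\Ac$ consists of $t$ elements with distinct first coordinates, then at most $L$ elements of $\Bc$ clash with fewer than $(1-\gamma)\eps t$ elements of $\Tc$.
\end{lemma}

The proof is in Appendix~\ref{app:vectors}. The next lemma is the main estimate. Put
\[
\mu=\frac{C_2}{(1-\gamma)^2ph},
\]
which lies in $(0,1)$ for small $q$.

\begin{lemma}\label{lem:key}
Uniformly over all $(U,A,B)$ with $(A,B)\in\Xc$,
\[
\mu pH(A)+qH(B)-pH(A|U)-I(U;B)\le\mu p(h-\iota)+O(h^{-2}).
\]
\end{lemma}

The proof is in Appendix~\ref{app:key}.

\subsection{Marton coding over one channel use}
Suppose that a nonnegative triple satisfies~\eqref{marton}. From $R_2\le qI(W,U_2;B)$ we get $H(B|W,U_2)\le(C_2-R_2)/q$. Consequently
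\[
I(U_1;U_2|W)\ge I(U_1;B|W)-H(B|W,U_2)\ge I(U_1;B|W)-\frac{C_2-R_2}{q}.
\]
Also $I(U_2;Y_2|W,S)\le qH(B|W)$ and $m(W)\le(1-\mu)pI(W;A)+\mu qI(W;B)$. Substituting these bounds into the sum-rate inequality gives
\begin{align*}
R_1+R_2-\frac{C_2-R_2}{q}&\le(1-\mu)pH(A)+\mu qH(B)\\
&\quad+\Big[\mu pH(A|W)+(1-\mu)qH(B|W)-pH(A|U_1,W)-I(U_1;B|W)\Big].
\end{align*}
Apply Lemma~\ref{lem:key} conditionally on each value of $W$, and use $H(A)\le h$ and $qH(B)\le C_2$. This yields
\begin{equation}\label{oneletter}
R_1+R_2-\frac{C_2-R_2}{q}\le ph+\mu(C_2-p\iota)+O(h^{-2})
=ph+\frac{\beta(\beta-p\iota)}{(1-\gamma)^2ph}+O(h^{-2}).
\end{equation}
The right side does not depend on the auxiliaries, so~\eqref{oneletter} holds on all of $\Mr$.

\subsection{Marton coding over two channel uses}
Write $(A_1,B_1)$ and $(A_2,B_2)$ for the two inputs, and $\mathbf Y_1,\mathbf Y_2,\mathbf S$ for the outputs and states over the two uses. Take $U_1=(A_1,A_2)$ and $U_2=(B_1,B_2)$. We use one of two modes, and the choice of mode is included in $W$.

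\emph{Mode I, used with probability $1-\rho$.} The two inputs are independent and uniform on $\Xc$, and $W$ contains $(B_1,B_2)$.

\emph{Mode II, used with probability $\rho$.} Draw $i,\sigma_1,\sigma_2\in\Z_N$, $c_1,c_2\in\F_K^r$, and $z\in\F_K\setminus\{0\}$ independently and uniformly. Set
\[
B_n=(\sigma_n,c_n),\qquad A_n=\big(i-\sigma_n,\ \langle c_n,g_i\rangle+z\big),\qquad n=1,2,
\]
and let $W$ contain $(\sigma_1,\sigma_2,c_2-c_1)$. Both inputs lie in $\Xc$ because $z\ne0$.

In each mode $(B_1,B_2)$ is uniform on $\Bc^2$. Since the vectors $g_i$ are nonzero, $(A_1,A_2)$ is also uniform on $\Ac^2$. Therefore
\begin{equation}\label{full}
I(W,U_1;\mathbf Y_1|\mathbf S)=2ph,\qquad I(W,U_2;\mathbf Y_2|\mathbf S)=2C_2.
\end{equation}
In Mode II, conditionally on $W$, each $A_n$ is uniform on $\Ac$ and determines the other. Likewise each $B_n$ has entropy $r\log K$ and determines the other. Moreover $H(A_1|B_1,W)=h-\iota$. With $\eta=(2q-q^2)r\log K=2\beta+O(h^{-2})$, the conditional terms are as follows.
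\[
\begin{array}{c|ccc}
&I(U_1;\mathbf Y_1|W,\mathbf S)&I(U_2;\mathbf Y_2|W,\mathbf S)&I(U_1;U_2|W)\\\hline
\text{Mode I}&2p(h-\iota)&0&0\\
\text{Mode II}&(2p-p^2)h&\eta&\iota
\end{array}
\]
Averaging over the modes and subtracting from~\eqref{full}, we obtain
\[
I(W;\mathbf Y_1|\mathbf S)=2(1-\rho)p\iota+\rho p^2h,\qquad I(W;\mathbf Y_2|\mathbf S)=2C_2-\rho\eta.
\]
These two quantities are equal when
\[
\rho=\frac{2(C_2-p\iota)}{p^2h-2p\iota+\eta}=\frac{2(\beta-p\iota)}{p^2h}+O(h^{-2}),
\]
which lies in $(0,1)$ for small $q$ by~\eqref{margin}. With this choice, the sum-rate bound in~\eqref{marton} for the two uses equals $2ph+\rho(\eta-\iota)$. Let
\[
R_2=C_2,\qquad R_1=ph-C_2+\tfrac12\rho(\eta-\iota).
\]
For small $q$ we have $0\le R_1\le ph$. So by~\eqref{full}, the triple $(0,2R_1,2R_2)$ satisfies~\eqref{marton} for the two uses. Hence $(0,R_1,R_2)\in\Cr$, and
\begin{equation}\label{twoletter}
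R_1+R_2=ph+\frac{(\beta-p\iota)(2\beta-\iota)}{p^2h}+O(h^{-2}).
\end{equation}
By~\eqref{margin}, the coefficient of $1/h$ in~\eqref{twoletter} is strictly larger than the one in~\eqref{oneletter}. Since $R_2=C_2$, this achievable triple violates~\eqref{oneletter} for all small $q$. This proves Theorem~\ref{thm:erasure}.\hfill$\square$

\section{General orders on the channel state components}\label{sec:order}
Let $\sqsubseteq$ be a partial order on $[1:k]$. A channel of the form~\eqref{model} \emph{respects} $\sqsubseteq$ if $s\sqsubseteq s'$ implies $f_s\preceq f_{s'}$. Its input alphabet and state pmfs are unrestricted.

\begin{theorem}\label{thm:order}
The following statements are equivalent.
\begin{itemize}
\item[(i)] $\Cr=\Mr$ for every channel that respects $\sqsubseteq$.
\item[(ii)] Marton coding achieves the private message capacity region of every channel that respects $\sqsubseteq$.
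\item[(iii)] The states can be numbered so that $1\sqsubseteq3$, $2\sqsubseteq3$, and $3\sqsubseteq4\sqsubseteq\cdots\sqsubseteq k$. (For $k=2$ there is no condition.)
\end{itemize}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:common} shows that (iii) implies (i), and (i) clearly implies (ii). Assume (ii).

Call three distinct states $(s_1,s_2,s_3)$ an \emph{obstruction} if $s_1$ and $s_2$ are incomparable, $s_1\not\sqsubseteq s_3$, and $s_2\not\sqsubseteq s_3$. Suppose that one exists. Take $p$, $q$, and $\Xc$ from Theorem~\ref{thm:erasure}. Let $f_s(a,b)$ reveal $a$ if $s_1\sqsubseteq s$, reveal $b$ if $s_2\sqsubseteq s$, and reveal nothing else. These components respect $\sqsubseteq$. Moreover $f_{s_1}=A$, $f_{s_2}=B$, and $f_{s_3}$ is constant. With $p_{s_1}=1-p_{s_3}=p$ and $q_{s_2}=1-q_{s_3}=q$, we obtain the channel of Theorem~\ref{thm:erasure}, contrary to (ii). So there is no obstruction.

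If $\sqsubseteq$ is a total order, then (iii) holds. Otherwise let $s_1,s_2$ be incomparable and let $s$ be any other state. Then $s$ lies above at least one of them, say $s_1\sqsubseteq s$. If $s_2\not\sqsubseteq s$, then $s$ and $s_2$ are incomparable, and $(s,s_2,s_1)$ is an obstruction. Hence both members of any incomparable pair lie below all other states. Two different pairs cannot have this property, so the remaining states form a chain above $s_1$ and $s_2$. This is (iii).
\end{proof}

\begin{remark}
The failure of (ii) does not depend on having states of probability zero. For fixed components, each information term in~\eqref{marton}, over one or two uses, is Lipschitz in the state pmfs, uniformly over the auxiliaries. The strict gap between~\eqref{oneletter} and~\eqref{twoletter} therefore persists for all nearby state pmfs, including ones with full support.
\end{remark}

\section{Conclusion}
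We found the capacity region for any number of forked deterministic components, and proved that these are exactly the refinement patterns that guarantee the optimality of Marton coding. Thus a third component that refines both of the first two preserves the theorem of Kim and El Gamal, while a constant third component can destroy it. We have not determined the capacity region outside the forked class. Our counterexample requires small $q$ and large alphabets, so it neither classifies the state pmfs for which Marton coding is always optimal nor settles the Blackwell channel with erasures.

\appendices
\section{Proof of Theorem~\ref{thm:common}}\label{app:common}
Fix $\lambda_0,\lambda_1,\lambda_2\ge0$ and let $\lambda^*$ be their maximum. With $\Phi$ as in the proof of Theorem~\ref{thm:private}, the support function of the region defined by~\eqref{common} is
\[
\Psi=\sup_{p(w,x)}\Big[\lambda^*m(W)+\sum_wp(w)\Phi(p(x|w))\Big].
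\]

For achievability, fix $p(w,x)$. By (A), for each $w$ there is a pair $(r_1(w),r_2(w))\in\Rr(p(x|w))$ whose weighted sum is arbitrarily close to $\Phi(p(x|w))$ and which satisfies~\eqref{marton}, with zero common rate, for input pmf $p(x|w)$ and some auxiliaries $(W',U_1,U_2)$. Use these auxiliaries conditionally on $W=w$. By the chain rule,
\begin{align*}
I(W,W',U_j;Y_j|S)&\ge m(W)+\sum_wp(w)r_j(w),\\
m(W,W')&\ge m(W)+\sum_wp(w)\min_jI(W';Y_j|W=w,S).
\end{align*}
So every triple in~\eqref{common} built from these pairs satisfies~\eqref{marton} with auxiliaries $((W,W'),U_1,U_2)$. Hence the support function of $\Mr$ is at least $\Psi$.

For the converse, choose $j\in\{1,2\}$ with $\lambda_j\ge\lambda_{3-j}$. Every triple in $\Cr$ satisfies
\begin{align*}
\lambda_0R_0+\lambda_1R_1+\lambda_2R_2
&\le(\lambda^*-\lambda_j)R_0+(\lambda_j-\lambda_{3-j})(R_0+R_j)+\lambda_{3-j}(R_0+R_1+R_2)\\
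&\le\lambda^*m(W)+\lambda_jI(U_j;Y_j|W,S)+\lambda_{3-j}I(X;Y_{3-j}|U_j,W,S)\\
&\le\Psi.
\end{align*}
The second step is~\eqref{uvw}, and the third is (B) applied for each value of $W$. Since $\Mr\subseteq\Cr$, the three regions have the same support function in every nonnegative direction, and so they coincide.\hfill$\square$

\section{Proof of Lemma~\ref{lem:vectors}}\label{app:vectors}
We adapt the linear independence argument used for list decoding of random linear codes~\cite{ZP}. Draw the $g_i$ independently and uniformly from $\F_K^r$. The probability that one of them is zero is at most $NK^{-r}$, which tends to zero by~\eqref{scales}.

Fix a set $\Tc$ as in the lemma. Call $c\in\F_K^r$ \emph{deficient} for $\Tc$ if $\langle c,g_i\rangle=y$ for fewer than $(1-\gamma)\eps t$ elements $(i,y)\in\Tc$. If $c_1,\ldots,c_d$ are linearly independent, then the $dt$ values $\langle c_n,g_i\rangle$, for $n\in[1:d]$ and $(i,y)\in\Tc$, are independent and uniform on $\F_K$. By the Chernoff bound, all $d$ vectors are deficient with probability at most $\exp(-\gamma^2\eps td/2)$.

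There are at most $e^{ht}$ choices of $\Tc$ and $K^{rd}$ choices of the vectors. By the definitions of $t$ and $d$, the union bound over these choices is at most
\[
\exp\Big(\gamma^2\eps td\Big(\frac15+\frac14-\frac12\Big)\Big)\longrightarrow0.
\]
So for small $q$ there are nonzero vectors $g_i$ such that, for every $\Tc$, the deficient vectors span a space of dimension less than $d$. In particular there are at most $K^d$ of them. Applying this to the $N$ translates $\{(i+\sigma,y):(i,y)\in\Tc\}$ gives at most $NK^d=L$ exceptional elements $(\sigma,c)\in\Bc$.\hfill$\square$

\section{Proof of Lemma~\ref{lem:key}}\label{app:key}
Let $\Gamma=pH(A|U)+I(U;B)$. We bound $H(B)$, $H(A)$, and $\Gamma$ in terms of two parameters $\theta$ and $\delta$, and then combine the bounds.

\emph{Step 1: the entropy of $B$.} Call $b\in\Bc$ \emph{light} if $\Prob\{B=b\}\le L^{-2}$, and put
\[
\theta=\max\{\Prob\{B\text{ is light}\}-1/L,\ 0\}.
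\]
Fewer than $L^2$ elements are not light, so
\[
H(B)\le\log2+2\log L+(\theta+1/L)\log|\Bc|.
\]
By~\eqref{scales} and $\log L=\Theta(h)$,
\begin{equation}\label{step1}
qH(B)\le\theta C_2+O(h^{-2}).
\end{equation}

\emph{Step 2: a small exceptional set.} For each fixed $a\in\Ac$, let $\phi(a)$ be the probability that $B$ is light and clashes with $a$. Define
\[
\Dc=\{a\in\Ac:\phi(a)<(1-\gamma)\eps\theta\},\qquad\delta=\Prob\{A\in\Dc\}.
\]
We claim that $|\Dc|\le tK$. Otherwise $\theta>0$, and $\Dc$ contains a set $\Tc$ of $t$ elements with distinct first coordinates. The light elements among the at most $L$ exceptions in Lemma~\ref{lem:vectors} have total probability at most $1/L$. Therefore $\sum_{a\in\Tc}\phi(a)\ge(1-\gamma)\eps t\theta$, which contradicts $\Tc\subseteq\Dc$.

\emph{Step 3: the entropy of $A$.} A random variable $Z$ with values in a finite set $\mathcal Z$ satisfies $H(Z)+\mathsf E[\psi(Z)]\le\log\sum_{z\in\mathcal Z}e^{\psi(z)}$ for every function $\psi$. Apply this to $A$ given $B=b$, which lies in a set of size $e^{h-\iota}$, with $\psi=(1-\gamma)h\,\mathbf 1_{\Dc}$. Averaging over $b$ gives
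\[
H(A|B)+(1-\gamma)h\delta\le\log\big(e^{h-\iota}+tKe^{(1-\gamma)h}\big)=h-\iota+O(h^3e^{-\gamma h}).
\]
In addition, $I(A;B)\le I(U;B)+H(A|U)\le\Gamma/p$. Using the definition of $\mu$, we obtain
\begin{equation}\label{step3}
\mu pH(A)\le\mu p(h-\iota)-\frac{C_2\delta}{1-\gamma}+\mu\Gamma+O(h^{-2}).
\end{equation}

\emph{Step 4: a lower bound on $\Gamma$.} Let $\kappa=(1-\gamma)^2\eps$. We show that
\begin{equation}\label{step4}
\Gamma\ge\kappa\theta\Big(1-\frac{\delta}{1-\gamma}\Big).
\end{equation}
The quantity $\Gamma$ is the average over $u$ of
\[
\Gamma_u=pH(A|U=u)+D(p_{B|U=u}\,\|\,p_B)\ge0.
\]
Let $a_u$ be a most likely value of $A$ given $U=u$, and put $\tau_u=\Prob\{A\ne a_u|U=u\}$. If $\tau_u\le1/2$, then $H(A|U=u)\ge H_{\mathrm b}(\tau_u)$. If $\tau_u>1/2$, then $H(A|U=u)\ge\log2$. In both cases
\begin{equation}\label{minent}
H(A|U=u)\ge H_{\mathrm b}(\min\{\tau_u,\eps\})\ge\min\{\tau_u,\eps\}\log K.
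\end{equation}
We distinguish three kinds of $u$.
\begin{itemize}
\item Suppose that $\tau_u>\eps$. Since $p\log K\ge\log(1/\gamma)\ge1$, inequality~\eqref{minent} gives $\Gamma_u\ge\eps\ge\kappa\theta$.

\item Suppose that $\tau_u\le\eps$ and $a_u\notin\Dc$. Let $\mathcal E$ be the set of light elements of $\Bc$ that clash with $a_u$. Then $\Prob\{B\in\mathcal E\}=\phi(a_u)$. Since $A$ and $B$ never clash, $\Prob\{B\in\mathcal E|U=u\}\le\tau_u$. Apply the variational inequality $D(P'\|P)\ge\mathsf E_{P'}[\psi]-\log\mathsf E_P[e^\psi]$ with $\psi=-(p\log K)\mathbf 1_{\mathcal E}$. This gives
\begin{align*}
D(p_{B|U=u}\,\|\,p_B)&\ge-p\tau_u\log K-\log\big(1-(1-K^{-p})\phi(a_u)\big)\\
&\ge-p\tau_u\log K+(1-\gamma)\phi(a_u).
\end{align*}
Together with~\eqref{minent} and $a_u\notin\Dc$, this yields $\Gamma_u\ge(1-\gamma)\phi(a_u)\ge\kappa\theta$.

\item Suppose that $\tau_u\le\eps$ and $a_u\in\Dc$. Then $\Prob\{A\in\Dc|U=u\}\ge1-\eps\ge1-\gamma$. So these values of $u$ have total probability at most $\delta/(1-\gamma)$.
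\end{itemize}
Averaging over $u$ proves~\eqref{step4}.

\emph{Step 5: combining the bounds.} As $q\to0$, we have $\mu\to0$ and $C_2\to\beta<\kappa$. Hence $1-\mu\ge C_2/\kappa$ for small $q$. Since $\Gamma\ge0$ and $\theta\le1$, inequality~\eqref{step4} gives
\[
(1-\mu)\Gamma\ge\frac{C_2}{\kappa}\,\Gamma\ge\theta C_2-\frac{C_2\delta}{1-\gamma}.
\]
Adding~\eqref{step1} and~\eqref{step3} and using this inequality, we conclude that
\[
\mu pH(A)+qH(B)-\Gamma\le\mu p(h-\iota)+O(h^{-2}).
\]
None of the error terms depends on the pmf of $(U,A,B)$.\hfill$\square$

\end{document}
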